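\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\SP}{\mathrm{SP}}

\begin{document}

\title[Fuchs cycles and embeddings of multisets]{Fuchs cycles, formal groups and the dimension of injective embeddings of multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many continuous symmetric functions are needed to distinguish all multisets of $n$ points in $\R^d$? The known general estimates are $nd$ from below and about $2nd$ from above. We prove that for every $n$ the answer is $(2n-I(n))d+o(d)$ as $d\to\infty$, where $I(n)$ is the sum of the binary digits of $n$. The lower estimate holds, with error $o(nd)$, uniformly in $n\le 2^{d/3}$.

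Consequently, the dimension $2nd$ used in sum-pooling encoders of point clouds (``deep sets'') is asymptotically optimal in this range. The colliding multisets are found as the ends of families of chords placed along Fuchs cycles.
\end{abstract}

\maketitle

\section{Main results}

Let $\SP^n(\R^d)=(\R^d)^n/S_n$ be the space of multisets of $n$ points in $\R^d$. Its dimension is $nd$, so at least $nd$ continuous functions are required to distinguish its elements. For $d=1$ and $d=2$ this number is enough: one can take the first $n$ power sums of the points, regarded as real or complex numbers. For larger $d$ the space $\SP^n(\R^d)$ is singular, and more functions may be necessary.

\begin{definition} \rm
$N(n,d)$ is the least $N$ for which there is a continuous injective map $F:\SP^n(\R^d)\to\R^N$. The number $N_\Sigma(n,d)$ is the least $N$ for which such a map can be chosen in the form
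$$F(\{x_1,\dots,x_n\})=f(x_1)+\dots+f(x_n)$$
with continuous $f:\R^d\to\R^N$.
\end{definition}

Maps of the last form are the encoders of the ``deep sets'' architecture \cite{Zah}; for the case $d=1$ see also \cite{Wag}. To our knowledge, the best general estimates are
\begin{equation}\label{known}
nd\le N(n,d)\le N_\Sigma(n,d)\le 2nd+1,
\end{equation}
see \cite{DG} and \cite{Amir}. Whether this gap can be closed is stated as an open question in Appendix C of \cite{Amir}. A small gain in the upper estimate is easy.

\begin{proposition}\label{psum}
$N_\Sigma(n,d)\le(2n-1)d$ for all $n$ and $d$.
\end{proposition}

Write $I(n)$ for the sum of the binary digits of $n$.

\subsection{Results for large $d$}

\begin{theorem}\label{t1}
For every $n$,
$$\lim_{d\to\infty}\frac{N(n,d)}{d}=2n-I(n).$$
Moreover, $N(n,d)\le(2n-I(n))d+C(n)$ for all $d$, where $C(n)$ depends on $n$ only.
\end{theorem}

For example, triples, quadruples and 7-tuples of points of $\R^d$ require asymptotically $4d$, $7d$ and $11d$ functions. The lower estimate in Theorem \ref{t1} is a special case of the following uniform one.

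\begin{theorem}\label{t2}
For any $\varepsilon>0$ there is $d_0$ such that
$$N(n,d)\ge(2n-I(n)-\varepsilon n)\,d$$
for all $d\ge d_0$ and all $n\le 2^{d/3}$.
\end{theorem}

\begin{corollary}
A. If $n$ and $d$ tend to infinity so that $n\le 2^{d/3}$, then both $N(n,d)/nd$ and $N_\Sigma(n,d)/nd$ tend to $2$.

B. If $n$ is a power of $2$, then $N_\Sigma(n,d)/d\to 2n-1$ as $d\to\infty$.
\end{corollary}

Both statements follow from Theorem \ref{t2} and Proposition \ref{psum}. Thus the factor $2$ in (\ref{known}) cannot be decreased.

\subsection{Results for special $d$ and all $n$}

For some $d$, known calculations of Stiefel--Whitney classes give an estimate with no restriction on $n$.

\begin{proposition}\label{psw}
If $d=2^s+1$, $s\ge1$, then $N(n,d)\ge nd+(n-I(n))(d-2)$ for all $n$. In particular, $N(n,3)\ge 4n-I(n)$.
\end{proposition}

\begin{remark} \rm
The idea of the lower estimates comes from Vassiliev's paper \cite{Vas}. There $n$ chords of the line are moved along products of Fuchs cycles \cite{Fuchs}, arranged so that no resonances appear. The characteristic classes of the regular bundle then force the equality conditions $f(a_i)=f(b_i)$ to become dependent in any function space of dimension less than $2n-I(n)$. We move $n$ chords of $\R^d$ along such cycles and look for a position in which $F$ takes equal values at the multiset of initial points and the multiset of final points. A resonance now means that these two multisets coincide.

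Stiefel--Whitney classes are not sufficient here. The relevant bundle is the sum of $d$ copies of the regular one, and these classes all vanish on it when $d$ is a power of $2$. We use instead Euler classes in Morava $E$-theory. For $n=2$ our problem is essentially the embedding problem for $\R P^{d-1}$. In that case the asymptotic answer is known, and Euler classes in cobordism-type theories were applied to it by Astey \cite{Astey} and Davis \cite{Davis}. For related Stiefel--Whitney calculations on configuration spaces see \cite{Chis}, \cite{Kar}, \cite{BCCLZ}.
\end{remark}

\begin{remark} \rm
In \S\ref{scheme} the Fuchs cycles are cut out by additional equations, in the manner of the constraint method \cite{BFZ}. The upper estimate in Theorem \ref{t1} combines a reduction to Sylow subgroups, in the spirit of \"Ozaydin \cite{Oz}, with a mapping telescope of the kind used by Conner and Floyd \cite{CF}. The passage to a small ball in Proposition \ref{psum} is similar to that in \cite{BJJM}.
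\end{remark}

\section{Scheme of proof of Theorem \ref{t2}}\label{scheme}

\subsection{A family of chord diagrams}

Fix integers $j\ge0$ and $c\ge1$. Let $c=2^{j_1}+\dots+2^{j_t}$ be the binary expansion of $c$, so that $t=I(c)$, and put
$$n=2^jc,\qquad L=j_1+\dots+j_t,\qquad h=j+L+1.$$
Consider a partially ordered set of $j+L$ {\em nodes}. It consists of a chain of $j$ nodes (the {\em trunk}) and of $t$ mutually incomparable chains of $j_1,\dots,j_t$ nodes (the {\em branches}), all lying above the trunk. Let $C_k$ be the union of the trunk and the $k$-th branch, and let $\ell(\nu)$ be the number of nodes below the node $\nu$.

Let $G=(\Z_2)^h$. We write its character group $\hat G$ additively, and identify a basis of $\hat G$ with the set of nodes together with one more element $\zeta$. Denote by $H_\nu\subset\hat G$ the span of the nodes below $\nu$, and by $H_{(k)}$ the span of $C_k$. Then $\sum_k|H_{(k)}|=n$.

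For $A\subset\hat G$, let $U(A)$ be the space of functions $G\to\C$ spanned by the characters from $A$. The group $G$ acts on it by translations. We regard the sum $aU(A)$ of $a$ copies of $U(A)$ as a space of functions $G\to\C^a$ with the mean square norm. Given positive integers $a$ and $a_\nu$, consider the product of $h$ unit spheres
$$Y=S\Big(\bigoplus_{k=1}^t aU(\zeta+H_{(k)})\Big)\times\prod_\nu S\big(a_\nu U(\nu+H_\nu)\big).$$
Its points are collections of functions $(u_1,\dots,u_t;\,(v_\nu))$.

\begin{lemma}\label{lgeo}
Suppose that $2a\le d$, that $2a_\nu\le d$ for all $\nu$, and that $F:\SP^n(\R^d)\to\R^N$ is continuous and injective. Then there is a nowhere vanishing $G$-equivariant map from $Y$ to the space
$$W=\lceil N/2\rceil\,U(\{\zeta\})\oplus\bigoplus_\nu U(H_\nu\setminus 0).$$
\end{lemma}

\noindent
{\it Proof.} If all characters from $H_\nu$ are trivial on $g'$, then $v_\nu(g+g')=\nu(g')v_\nu(g)$. Hence $|v_\nu|^2\in U(H_\nu)$. The mean value of this function is $1$, so $|v_\nu|^2-1\in U(H_\nu\setminus0)$. These functions are the last components of our map. On their common zero set $Y_0\subset Y$ all vectors $v_\nu(g)$ have length $1$.

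Consider $\C^a$ and $\C^{a_\nu}$ as subspaces of $\R^d$, fix a unit vector $\mathbf e\in\R^d$, and put
$$p_k(g)=10k\,\mathbf e+\sum_{\nu\in C_k}4^{-\ell(\nu)}v_\nu(g),\qquad k=1,\dots,t.$$
Let $G_0=\ker\zeta$, and let $G_k\subset G_0$ be the subgroup on which all characters from $H_{(k)}$ are trivial. Both $p_k$ and $u_k$ are well defined on $G_0/G_k$, which has $|H_{(k)}|$ elements.

On $Y_0$ the resulting $n$ points $p_k(g)$ are at distances at least $4^{-h}$ from one another. This is clear for different $k$. For different $g,g'\in G_0/G_k$, take the lowest $\nu\in C_k$ with $\nu(g)\ne\nu(g')$. The summands of $p_k(g)$ and $p_k(g')$ corresponding to lower nodes coincide, and $v_\nu(g)=-v_\nu(g')$. So the distance is at least $2\cdot4^{-\ell(\nu)}(1-1/3)$. (For each $k$ these points form a configuration from a Fuchs cycle in $\R^d$.)

Choose $\delta>0$ so that $\delta|u_k(g)|<4^{-h}/2$ everywhere on $Y$, and define the multisets
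$$X^\pm=\{p_k(g)\pm\delta u_k(g):\ 1\le k\le t,\ g\in G_0/G_k\}.$$
On $Y_0$ the $n$ chords joining the corresponding points of $X^-$ and $X^+$ lie in disjoint balls, and at least one of them has positive length. Therefore $X^+\ne X^-$ on $Y_0$.

The group $G_0$ preserves both multisets. The element of $G$ on which $\zeta=-1$ and all nodes are trivial interchanges them. So we can take $F(X^+)-F(X^-)\in\R^N\subset\C^{\lceil N/2\rceil}$ for the first component. \hfill $\diamond$

\subsection{Euler classes}

Let $\Bbbk$ be the algebraic closure of the field of two elements. Let $\Phi$ be the universal deformation of a formal group of height $h$ over $\Bbbk$; it is defined over the Lubin--Tate ring $R_0$. We use the ring of Drinfeld level structures.

\begin{proposition}[see \cite{Dr}, Proposition 4.3]\label{pdr}
There are a complete local $R_0$-algebra $(R,\mm)$ with residue field $\Bbbk$, and a homomorphism $\chi\mapsto x_\chi$ from $\hat G$ to the group $(\mm,+_\Phi)$, with the following properties. The series $[2]_\Phi(y)$ is divisible by $\prod_{\chi\in\hat G}(y-x_\chi)$. The ring $R$ is regular of dimension $h$, and the elements $x_\chi$ for $\chi$ in a basis of $\hat G$ form a regular system of parameters.
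\end{proposition}

The graded ring of the $\mm$-adic filtration of $R$ is thus the polynomial ring over $\Bbbk$ in the nodes and $\zeta$. We denote the leading form of $f\in R$ by $\bar f$. The leading form of $x_\chi$, $\chi\ne0$, is the linear form $\chi$. Modulo $\mm$ the series $[2]_\Phi(y)$ has order $2^h$, so its quotient by $\prod(y-x_\chi)$ is invertible. Comparing the coefficients of $y$, we get
\begin{equation}\label{two}
2=(\mbox{unit})\cdot\prod_{\chi\ne0}x_\chi .
\end{equation}

The {\em Euler class} $e(U)\in R$ of a complex representation $U$ of $G$ is the product of the elements $x_\chi$ over its one-dimensional summands. We abbreviate $e(U(A))$ to $e(A)$ and put
$$z=x_\zeta,\qquad V_\nu=e(\nu+H_\nu),\qquad w=\prod_{k=1}^t e(\zeta+H_{(k)}).$$
The forms $\bar V_\nu$ and $\bar w$ have no common zeros except for the origin: going up through the nodes, we see that all of them vanish at a common zero, and then $\bar w=\zeta^n$. Hence these $h$ forms constitute a regular sequence. By a standard property of leading forms, any positive powers of the elements $V_\nu$ and $w$ then constitute a regular sequence in $R$, and their leading forms generate the ideal of leading forms of the ideal which they generate.

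\begin{lemma}\label{leu}
Let $U_1,\dots,U_h,W$ be complex representations of $G$ such that $e(U_1),\dots,e(U_h)$ is a regular sequence in $R$. If there is an equivariant map $S(U_1)\times\dots\times S(U_h)\to W\setminus0$, then $e(W)$ belongs to the ideal $(e(U_1),\dots,e(U_h))$.
\end{lemma}

\begin{lemma}\label{lmain}
For any positive integers $c$ and $a_0$ there are integers $\kappa\ge0$ and $q_0$, not depending on $j$, with the following property. Let $q\ge q_0$ be a power of $2$. Put $a=qa_0$ and $K=2^L\kappa+1$, and let $b^*_\nu$ be equal to $a$ for the nodes of the branches and to $0$ for the nodes of the trunk. Then
$$z^m\notin J,\qquad\mbox{where}\quad m=a(2n-2^jt)-2^{j+L}\kappa-1$$
and $J\subset R$ is the ideal generated by $w^a$ and all $V_\nu^{b^*_\nu+K}$.
\end{lemma}

These two lemmas will be proved in \S\ref{seu} and \S\ref{smain}.

\subsection{Deduction of Theorem \ref{t2}}

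Let $c_\nu$ be the number of nodes above $\nu$, and take $a_\nu=b^*_\nu+K+c_\nu$. The inequalities required in Lemma \ref{lgeo} hold if
\begin{equation}\label{fit}
a+K+L\le d/2\qquad\mbox{and}\qquad j+K+L\le d/2 .
\end{equation}
The set $H_\nu\setminus0$ is the disjoint union of the cosets $\nu'+H_{\nu'}$, $\nu'<\nu$. Therefore $e(W)=z^{\lceil N/2\rceil}\prod V_\nu^{c_\nu}$. By Lemmas \ref{lgeo} and \ref{leu}, this element belongs to the ideal generated by $w^a$ and all $V_\nu^{a_\nu}$. Since our sequences are regular, we can cancel the factors $V_\nu^{c_\nu}$ and get $z^{\lceil N/2\rceil}\in J$. By Lemma \ref{lmain}, $N\ge2m+1$. So, under the conditions (\ref{fit}),
\begin{equation}\label{est}
N(2^jc,d)\ge 2a\cdot2^j(2c-I(c))-2^{j+1}K .
\end{equation}

Now let $0<\varepsilon<1$, and let $n\le2^{d/3}$ be arbitrary. Choose $c_0$ so that $I(c)+2\le\varepsilon c/2$ for all $c\ge c_0$. If $n<2c_0$, take $j=0$ and $c=n$. Otherwise choose $j$ so that $c=\lfloor n/2^j\rfloor$ lies in $[c_0,2c_0)$. In both cases
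$$2^j(2c-I(c))\ge 2n-I(n)-\varepsilon n/2 .$$
Also $N(n,d)\ge N(2^jc,d)$, because adding a fixed point to all multisets is an injective operation.

Fix an integer $A\ge16/\varepsilon$, and let $B$ be the maximum of $K+L$ over the finitely many pairs $c<2c_0$, $a_0\in[A,2A)$. For large $d$, choose the power $q$ of $2$ for which $a_0=\lfloor(d/2-B)/q\rfloor$ lies in $[A,2A)$. If $d$ is sufficiently large in terms of $\varepsilon$, then $q\ge q_0$ and $2a\ge(1-\varepsilon/8)d$. The conditions (\ref{fit}) are then satisfied too, since $j\le d/3$. Now (\ref{est}) gives
$$N(n,d)\ge(1-\varepsilon/8)\,d\,(2n-I(n)-\varepsilon n/2)-2Bn .$$
This is at least $(2n-I(n)-\varepsilon n)d$ once $d\ge8B/\varepsilon$. \hfill $\diamond$

\section{Proof of Lemma \ref{leu}}\label{seu}

Let $E$ be the Morava $E$-theory associated with $\Phi$. It is a complex oriented even periodic spectrum with $\pi_0E=R_0$, and it is an $E_\infty$-ring by \cite{GH}. Embed $G$ in the torus $\TT=(S^1)^h$ so that the basic characters of $G$ are the restrictions of the coordinate characters $\lambda_1,\dots,\lambda_h$. For a $\TT$-space $Z$, denote by $E[Z]$ the spectrum of maps from its Borel construction to $E$. It is a module over the $E_\infty$-ring $\bS=E[\mathr{pt}]$, whose odd homotopy groups vanish and for which $\pi_0\bS=R_0[[x_1,\dots,x_h]]$.

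All smash products below are taken over $\bS$. For $f\in\pi_0\bS$, let $\bS/f$ be the cofibre of multiplication by $f$.

Extend the representations $U_i$ and $W$ to $\TT$. The natural map $\pi_0\bS\to R$ takes their Euler classes in $E$-theory to the elements $e(U_i)$ and $e(W)$, and we use the same notation for them. This map is a surjection of regular local rings, so its kernel is generated by a regular sequence $f_1,\dots,f_h$. The kernel contains the Euler classes $g_i=[2]_\Phi(x_i)$ of the characters $\lambda_i^2$.

By the Thom isomorphism, $E[Z\times S(U)]\simeq E[Z]\wedge\bS/e(U)$ for any complex representation $U$ of $\TT$. Let $Y=\prod S(U_i)$. The Borel construction of $Y$ with respect to $G$ is that of $Y\times\TT/G$ with respect to $\TT$, and $\TT/G=\prod S(\lambda_i^2)$. Hence its $E$-cohomology is the homotopy of the module
$$M=\bS/e(U_1)\wedge\dots\wedge\bS/e(U_h)\wedge\bS/g_1\wedge\dots\wedge\bS/g_h .$$
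The equivariant map $Y\to W\setminus0$ shows that $e(W)$ goes to zero under the unit map $\pi_0\bS\to\pi_0M$.

Put $\bR=\bS/f_1\wedge\dots\wedge\bS/f_h$. As $f_i$ is not a zero divisor, $\pi_1(\bS/f_i)=0$. So an endomorphism of $\bS/f_i$ is determined up to homotopy by the image of the unit, and multiplication by $f_i$ on this module is null-homotopic. It follows that every element of the ideal $(f_1,\dots,f_h)$, and in particular every $g_i$, acts on $\bR$ by a null-homotopic map. Therefore the natural map
$$\bR\wedge\bS/e(U_1)\wedge\dots\wedge\bS/e(U_h)\longrightarrow\bR\wedge M$$
is the inclusion of a direct summand. By regularity, the group $\pi_0$ of its source is $R/(e(U_1),\dots,e(U_h))$. The class of $e(W)$ in this group goes to zero in $\pi_0(\bR\wedge M)$, and hence is zero. \hfill $\diamond$

\section{Proof of Lemma \ref{lmain}}\label{smain}

We reduce $z^m$ modulo $J$ by means of an identity with integer coefficients. The coefficients may all be even, but by (\ref{two}) a factor $2$ only raises the $\mm$-adic order by $2^h-1$. It will be enough to follow the one term whose coefficient is the least divisible by $2$.

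\subsection{An integral model for $w$}

The next fact also follows from the theory of isogenies \cite{Lub}; we give a direct proof.

\begin{lemma}\label{lis}
Let $H\subset\hat G$ be a subgroup, and let $\chi,\psi\in\hat G$ be linearly independent modulo $H$. Then $e(\chi+\psi+H)=\alpha\,e(\chi+H)+\beta\,e(\psi+H)$ for some units $\alpha,\beta\in R$.
\end{lemma}

\noindent
{\it Proof.} The minimal primes of the ideal $(e(\chi+H),e(\psi+H))$ are the ideals $(x_{\chi+\theta},x_{\psi+\theta'})$, $\theta,\theta'\in H$. Such a prime contains $x_\eta$ if and only if $\eta$ lies in the span of $\chi+\theta$ and $\psi+\theta'$. So it contains exactly one factor of each of the two generators. Thus our ideal is a generically reduced complete intersection, and hence is radical. All its minimal primes contain $e(\chi+\psi+H)$, which gives the relation with some $\alpha,\beta\in R$.

The polynomial $\prod_{\theta\in H}(y+\theta)$ is additive in characteristic $2$. So the leading form of $e(\chi+\psi+H)$ is the sum of the two other leading forms. These are linearly independent and have the same degree, hence $\alpha\equiv\beta\equiv1\pmod\mm$. \hfill $\diamond$ \medskip

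Introduce a variable $s$ of degree $1$ and variables $T_\nu$ of degrees $2^{\ell(\nu)}$. Define homogeneous integer polynomials $y_\nu$ and $y_\nu^+$ by the rules
$$y_\nu^+=y_\nu(y_\nu+T_\nu),$$
$y_\nu=s$ if $\nu$ is minimal, and $y_{\nu'}=y_\nu^+$ if $\nu'$ is an immediate successor of $\nu$. Let $P$ be the product, over $k=1,\dots,t$, of the polynomials $y_\nu^+$ for the top nodes $\nu$ of the chains $C_k$; an empty chain contributes the factor $s$. Then $P$ is homogeneous of degree $n$ and monic of degree $n$ in $s$.

\begin{lemma}\label{lmod}
There are unit multiples $V'_\nu$ of the elements $V_\nu$ such that the substitution $s=z$, $T_\nu=V'_\nu$ takes $P$ to a unit multiple of $w$.
\end{lemma}

\noindent
{\it Proof.} Go up through the nodes, assuming that $y_\nu$ has already become a unit multiple of $e(\zeta+H_\nu)$. By Lemma \ref{lis}, $e(\zeta+\nu+H_\nu)=\alpha y_\nu+\beta V_\nu$ with units $\alpha,\beta$. Take $V'_\nu=\alpha^{-1}\beta V_\nu$. Then $y_\nu^+$ becomes a unit multiple of $e(\zeta+H_\nu)\,e(\zeta+\nu+H_\nu)$, as required for the next step. \hfill $\diamond$ \medskip

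For a collection $b=(b_\nu)$ of non-negative integers put $|b|=\sum2^{\ell(\nu)}b_\nu$. Apply the expansion
$$(y_\nu^+)^{-M}=\sum_{i\ge0}\binom{-M}{i}T_\nu^i\,y_\nu^{-2M-i}$$
successively, from the top nodes down. We get
\begin{equation}\label{exp}
P^{-a}=\sum_b\gamma_b\,T^b s^{-an-|b|},\qquad\gamma_b=\prod_\nu\binom{-M_\nu}{b_\nu}.
\end{equation}
Here the positive integers $M_\nu$ are defined by the recursion
$$M_\nu=a\cdot\#\{k:\nu\mbox{ is the top node of }C_k\}+\sum_{\nu'}(2M_{\nu'}+b_{\nu'}),$$
the sum being over the immediate successors of $\nu$. In particular, $M_\nu$ depends only on the components of $b$ at the nodes above $\nu$.

For $1\le l\le an$, let $\Pi_l$ be the polynomial part of $P^as^{-l}$. It is homogeneous of degree $an-l$ and monic of this degree in $s$. The remainder of $s^m$ modulo $P^a$ is the product of $P^a$ and the part of the series $s^mP^{-a}$ containing negative powers of $s$. Taking polynomial parts in this product, we obtain
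\begin{equation}\label{rem}
s^m\equiv\sum_{l=1}^{an}\ \sum_{|b|=m-an+l}\gamma_b\,T^b\,\Pi_l\pmod{P^a}.
\end{equation}

\subsection{The dominant term}

Define $\kappa$ as the exponent of $2$ in $\gamma_{b^*}$. The nodes of the trunk contribute the factors $1$ to this number. A node of a branch with $i$ nodes above it has $M_\nu=(2^{i+1}-1)a$ and contributes $\pm\binom{M_\nu+a-1}{a}$. By Kummer's theorem, the exponent of $2$ in this factor is the number of carries in the binary sum $(M_\nu-1)+a$. This number is the same as for the sum $(M_\nu/q-1)+a_0$. So $\kappa$ depends only on $c$ and $a_0$. Put
$$q_0=2^{\kappa+1}K(c+1).$$

We have $|b^*|=a(n-2^jt)$. Hence $b^*$ occurs in (\ref{rem}) with the index $l^*=2^{j+L}\kappa+1$; note that $l^*\le2^jK\le an$.

\begin{lemma}\label{lwin}
Suppose that $b\ne b^*$ occurs in $(\ref{rem})$, and that $b_\nu<b^*_\nu+K$ for all $\nu$. Then $\gamma_b$ is divisible by $2^{\kappa+1}$.
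\end{lemma}

\noindent
{\it Proof.} Put $\beta_\nu=b_\nu-b^*_\nu$, so that $\beta_\nu<K$. For the nodes of the trunk, $\beta_\nu\ge0$. Further,
$$\sum2^{\ell(\nu)}\beta_\nu\ge1-l^*>-2^jK,\qquad\sum2^{\ell(\nu)}<2^jc,$$
and $2^{\ell(\nu)}\ge2^j$ on the branches. It follows that $|\beta_\nu|<K(c+1)$ for all $\nu$.

Take a maximal node $\nu$ with $\beta_\nu\ne0$. The number $M_\nu$ is the same for $b$ and $b^*$, so it is divisible by $q$. On the other hand, $b_\nu\equiv\beta_\nu\pmod q$. Hence $b_\nu\neq0$, and the highest power of $2$ dividing $b_\nu$ is less than $K(c+1)$. Since $q\ge q_0$, the number
$$\binom{-M_\nu}{b_\nu}=-\frac{M_\nu}{b_\nu}\binom{-M_\nu-1}{b_\nu-1}$$
is divisible by $2^{\kappa+1}$. \hfill $\diamond$ \medskip

Make the substitution of Lemma \ref{lmod} in (\ref{rem}). Then $P^a$ goes to $J$, and so do all terms having some $b_\nu\ge b^*_\nu+K$. Every product $T^b\Pi_l$ in (\ref{rem}) goes to $\mm^m$. By Lemma \ref{lwin} and formula (\ref{two}),
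$$z^m\equiv\gamma_{b^*}(V')^{b^*}\Pi_{l^*}(z,V')\pmod{J+\mm^{m+(\kappa+1)(2^h-1)}}.$$
Up to a non-zero constant, the leading form of the right-hand side is
\begin{equation}\label{lead}
\Big(\prod_{\chi\ne0}\chi\Big)^\kappa\,\bar V^{b^*}\,\Pi_{l^*}(\zeta,\bar V').
\end{equation}
Its degree is $m+\kappa(2^h-1)$. If $z^m$ belonged to $J$, then this form would belong to the ideal generated by $\bar w^a$ and all $\bar V_\nu^{b^*_\nu+K}$. We show that it does not.

\subsection{Non-triviality of the leading form}

Let $\mathcal P$ be the polynomial ring over $\Bbbk$ in the nodes, and let $Q\in\mathcal P$ be the product of all non-zero elements of the span of the nodes. As a polynomial in $\zeta$, the form (\ref{lead}) has degree $2^{j+L}\kappa+an-l^*=an-1$, and its highest coefficient is $Q^\kappa\bar V^{b^*}$. The form $\bar w^a$ is monic of degree $an$ in $\zeta$. So it is enough to prove that $Q^\kappa\bar V^{b^*}$ does not lie in the ideal of $\mathcal P$ generated by all $\bar V_\nu^{b_\nu^*+K}$. By regularity, this amounts to
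\begin{equation}\label{last}
Q^\kappa\notin(\bar V_\nu^K)\,\mathcal P .
\end{equation}

Let $\varphi(y)=\prod(y+\theta)$, where $\theta$ runs over the span of the trunk; this polynomial is additive. The forms $\bar V_\nu$ for $\nu$ in the trunk, together with the forms $\varphi(\nu)$ for $\nu$ in the branches, are a homogeneous system of parameters of $\mathcal P$. Hence $\mathcal P$ is a free module over the polynomial ring generated by them. This subring contains $Q$ and all $\bar V_\nu$, so (\ref{last}) can be checked in it. Indeed, $Q$ is the product of all $\bar V_\nu$ of the trunk and a non-zero form of degree $2^L-1$ in the variables $\varphi(\nu)$. The elements $\bar V_\nu$ of the branches are forms of positive degrees in the same variables.

Thus $Q^\kappa$ has degree $\kappa<K$ in each variable of the trunk, and total degree $\kappa(2^L-1)<K$ in the variables $\varphi(\nu)$. For each generator $\bar V_\nu^K$, one of these degrees is at least $K$. This proves (\ref{last}), and with it Lemma \ref{lmain} and Theorem \ref{t2}. \hfill $\diamond$

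\section{Proof of Theorem \ref{t1}}

In view of Theorem \ref{t2}, only the upper estimate remains to be proved. We can assume that $n\ge2$.

Let $\mathcal V_0\subset(\R^d)^n$ be the space of $n$-tuples with zero sum. Then $\SP^n(\R^d)$ is the product of $\R^d$ and the open cone over the compact polyhedron $\Lambda=S(\mathcal V_0)/S_n$ of dimension $(n-1)d-1$. An embedding of $\Lambda$ in $\R^r\subset S^r$ gives
\begin{equation}\label{cone}
N(n,d)\le r+1+d .
\end{equation}
We shall obtain such an embedding from the following theorem.

\begin{proposition}[see \cite{Web}]\label{pweb}
Let $\Lambda$ be a compact polyhedron, and let $2r\ge3(\dim\Lambda+1)$. Suppose that there is a map from the complement of the diagonal in $\Lambda\times\Lambda$ to $S^{r-1}$ which turns the transposition of the factors into the antipodal involution. Then $\Lambda$ embeds in $\R^r$.
\end{proposition}

The group $\Gamma=(S_n\times S_n)\rtimes\Z_2$ acts on $\mathcal V=\mathcal V_0\oplus\mathcal V_0$. Call its elements outside $\Gamma_0=S_n\times S_n$ {\em odd}. Let $\Gamma$ act on the spheres $S^{r-1}$ so that the odd elements act antipodally and the others trivially. Denote by $Z\subset S(\mathcal V_0)\times S(\mathcal V_0)$ the set of pairs of tuples defining different multisets. No point of $Z$ is fixed by an odd element. The map required in Proposition \ref{pweb} is the same as a $\Gamma$-map $Z\to S^{r-1}$.

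\subsection{An auxiliary torus}

For every subgroup $\Delta\subset\Gamma$ of odd prime order, fix a free action of $\Delta$ on $S^1\subset\C$ by rotations. Let $\T$ be the product, over all such $\Delta$, of the spaces of $\Delta$-equivariant maps $\Gamma\to S^1$. It is a torus with a smooth action of $\Gamma$, and its dimension depends on $n$ only. No element of odd prime order has fixed points in $\T$, so all stabilizers are $2$-groups. Put
$$r=(2n-I(n)-1)d+\dim\T+1 .$$

\begin{lemma}\label{ltor}
There is a $\Gamma$-map $Z\times\T\to S^{r-1}$.
\end{lemma}

\noindent
{\it Proof.} First, the fixed subspace $\mathcal V^\Sigma$ of any $2$-subgroup $\Sigma\subset\Gamma$ has dimension at least $(I(n)-1)d$. Indeed, the cardinalities of the orbits of $\Sigma$ on the $2n$ indices are powers of $2$. If $\Sigma\subset\Gamma_0$, then there are at least $I(n)$ orbits in each half, and the assertion is clear. Otherwise there are at least $I(2n)=I(n)$ orbits in all. The two halves of a $\Sigma$-invariant pair of tuples then have equal sums, so the vanishing of both sums imposes only $d$ conditions.

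Take the second barycentric subdivision of an equivariant triangulation of $\T$. The stabilizers $\Gamma_v$ of the vertices $v$ of any simplex $\sigma$ then form a chain, and the stabilizer of an interior point of $\sigma$ is the smallest of them. Denote the largest one by $\Gamma^\sigma$. Let $\pi_v$ be the orthogonal projection of $\mathcal V$ onto $\mathcal V^{\Gamma_v}$. For a point $\tau=\sum\tau_vv$ of $\T$ and $\xi\in Z$, put
$$\Psi(\xi,\tau)=\Big(\xi-\sum\tau_v\pi_v\xi,\ \tau\Big)\in\mathcal V\times\T .$$
This map is continuous and equivariant. Its image lies in the invariant polyhedron $\bigcup_\sigma(\mathcal V^{\Gamma^\sigma})^\perp\times\sigma$, whose dimension is at most
$$2(n-1)d-(I(n)-1)d+\dim\T=r-1 .$$

The vector $\sum\tau_v\pi_v\xi$ is fixed by the stabilizer of $\tau$. So any element fixing $\Psi(\xi,\tau)$ fixes $\xi$, and therefore is not odd. Remove from our polyhedron the fixed points of all odd elements, and take the quotient by $\Gamma_0$. The result is a polyhedron of dimension at most $r-1$ with a free involution. It can be mapped equivariantly to $S^{r-1}$, because this sphere is $(r-2)$-connected. \hfill $\diamond$

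\subsection{Elimination of the torus}

\begin{lemma}\label{ldesc}
There is a $\Gamma$-map $Z\to S^{r-1}$.
\end{lemma}

\noindent
{\it Proof.} Replace $Z$ by an equivariant deformation retract which is a finite $\Gamma$-complex. Let $X=Z/\Gamma$, and let $\lambda$ be the line bundle over $X$ associated with the double covering $Z/\Gamma_0\to X$. We need a nowhere vanishing section of $r\lambda$.

We have $\dim X\le2(n-1)d-2<2(r-1)$. In this range such a section exists if and only if the stable cohomotopy Euler class
$$\omega\in\pi^0(X^{-r\lambda})$$
of the bundle is zero, see \cite{Crabb}, \S2. Here $X^{-r\lambda}$ is the Thom spectrum. It is finite, so this group is finitely generated.

The class $\omega$ vanishes on the double covering. Hence it is annihilated by the transfer of $1$, which is an element of the stable cohomotopy ring of $X$ equal to $2$ plus a nilpotent. So $\omega$ is annihilated by a power of $2$. It remains to show that $\omega$ is divisible by $2^i$ for every $i$, that is, that its image in cohomotopy with coefficients in the Moore spectrum $S/2^i$ is zero.

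Choose a positive even number congruent to $1$ modulo all odd primes dividing $|\Gamma|$. Raising all coordinates to this power is an equivariant self-map of $\T$, which induces zero in reduced mod $2$ homology. Its mapping telescope $\T_\infty$ is thus a finite-dimensional mod $2$ acyclic $\Gamma$-complex. The quotient of such a complex by any subgroup of $\Gamma$ is again mod $2$ acyclic: the homological transfer reduces this to the case of $2$-groups, which is covered by Smith theory (see \cite{Bre}, Chapter III). By induction over the equivariant cells of $Z$, the projection
$$X_\infty=(Z\times\T_\infty)/\Gamma\longrightarrow X$$
induces an isomorphism in mod $2$ homology. The same is true for the Thom spectra of $-r\lambda$. By the Atiyah--Hirzebruch spectral sequence, the projection then induces an isomorphism of their cohomotopy groups with coefficients in $S/2^i$.

The space $X_\infty$ is a telescope of copies of the finite complex $(Z\times\T)/\Gamma$. The corresponding cohomotopy groups with coefficients in $S/2^i$ are finite for these copies, so the group for $X_\infty$ is their inverse limit. By Lemma \ref{ltor}, the class $\omega$ vanishes on each copy. Hence it vanishes modulo $2^i$ on $X_\infty$, and therefore on $X$. \hfill $\diamond$ \medskip

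Finally, $2I(n)\le n+1$ for all $n$, and so $2r\ge3(n-1)d=3(\dim\Lambda+1)$. Proposition \ref{pweb} and formula (\ref{cone}) give the required estimate with $C(n)=\dim\T+2$. \hfill $\diamond$

\section{Proofs of Propositions \ref{psum} and \ref{psw}}

\noindent
{\it Proof of Proposition \ref{psum}.} The case $n=1$ is trivial, so let $n\ge2$. Let $\mu(x)$ be the vector of all monomials of degrees $1,\dots,n$ in $x\in\R^d$. For $n$-tuples $X,X'$ put
$$D(X,X')=\sum\mu(x_i)-\sum\mu(x'_i).$$
This vector is zero only if $X$ and $X'$ define the same multiset, since it determines the differences of the first $n$ power sums of any linear function. Translating both tuples by $p\in\R^d$ transforms $D$ by a linear operator $A_p$, which is continuous in $p$ and equals the identity for $p=0$.

The triples $(X,X',D/|D|)$ with $X,X'\in\mathcal V_0$ and $D=D(X,X')\ne0$ form a semialgebraic set of dimension at most $2(n-1)d$. The part of its closure lying over $X=X'=0$ is contained in its frontier. It is therefore a compact set of unit vectors of dimension less than $2(n-1)d$. A generic linear map $\rho$ to $\R^{2(n-1)d}$ has no zeros on this set. By compactness, $\rho(A_pD(X,X'))\ne0$ whenever $p$ and $X,X'\in\mathcal V_0$ are sufficiently small and $D(X,X')\ne0$.

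So the sums of the values of $f(x)=(x,\rho(\mu(x)))$ distinguish all multisets in a small ball around the origin. The first component distinguishes multisets with different mass centers, and the second one those with a common mass center $p$. It remains to compose $f$ with a homeomorphism of $\R^d$ onto this ball. \hfill $\diamond$ \medskip

\noindent
{\it Proof of Proposition \ref{psw}.} Consider the space of $n$-element subsets of $\R^{d-1}\subset\R^d$, and the regular bundle $\xi_n$ over it, whose fiber consists of the real functions on a subset. Since $d-1$ is a power of $2$, two facts are known about this space. The $(d-1)$-st power of any mod $2$ cohomology class of positive degree is zero \cite{BCLZ}. The dual Stiefel--Whitney class $\bar w_i(\xi_n)$ is non-zero for $i=(d-2)(n-I(n))$, see \cite{Chis}. (For $d=3$ both facts are due to Fuchs \cite{Fuchs}.) The first one implies that $\bar w(d\,\xi_n)=\bar w(\xi_n)$.

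A unit vector $u$ of the bundle $d\,\xi_n$ attaches a vector of $\R^d$ to each point $x$ of a configuration. Let $X^\pm=\{x\pm\delta u(x)\}$, where $\delta$ is one third of the least distance between the points (for $n=1$ take $\delta=1$). These two multisets are different. So, for an injective $F$, the difference $F(X^+)-F(X^-)$ is an odd map of the sphere bundle of $d\,\xi_n$ to $\R^N\setminus0$. Hence the $N$-th power of the tautological class on the projectivization of $d\,\xi_n$ is zero. The direct image of the $(nd-1+i)$-th power of this class is $\bar w_i(d\,\xi_n)\ne0$. Therefore $N\ge nd+i$. \hfill $\diamond$

\section{Equality conditions and encoders of point clouds}

In applications the points lie in a bounded domain, and an approximate reconstruction of a multiset from its code may be enough. The obstruction of Theorem \ref{t2} persists in this setting. Fix any metric defining the topology of the space of multisets.

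\begin{proposition}
Let $\varepsilon$, $d$ and $n$ be as in Theorem \ref{t2}. There is $\eta>0$ with the following property. For any $N<(2n-I(n)-\varepsilon n)d$, any continuous map to $\R^N$ of the space of $n$-point multisets in the unit ball of $\R^d$ takes equal values at two multisets lying at distance at least $\eta$. In particular, every decoder for this map, continuous or not, makes an error of at least $\eta/2$ on some input.
\end{proposition}

\noindent
{\it Proof.} Shrink the compact family of multisets $X^\pm$ of \S\ref{scheme} into the unit ball, and add to each of them $n-2^jc$ copies of the origin. This family does not depend on $F$. The proof of Theorem \ref{t2} shows that the map constructed in Lemma \ref{lgeo} has a zero, that is, $F(X^+)=F(X^-)$ at some point of $Y_0$. Take for $\eta$ the minimum of the distance between $X^+$ and $X^-$ on the compact set $Y_0$. \hfill $\diamond$

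\begin{remark} \rm
Our results are asymptotic, and exact values should not be expected to be simple, since for $n=2$ they include the embedding dimensions of real projective spaces. Two asymptotic questions are also left open. For fixed $n$ which is not a power of $2$, we only know that the limit points of $N_\Sigma(n,d)/d$ lie between $2n-I(n)$ and $2n-1$. For $n$ much greater than $2^{d/3}$, the condition (\ref{fit}) fails, and Proposition \ref{psw} gives the factor close to $2$ only when $d$ is slightly greater than a large power of $2$.
\end{remark}

\end{document}
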